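# Shift-free determination of a triatomic Efimov resonance position at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the zero-temperature position of an isolated triatomic Efimov resonance is contained exactly in a single loss spectrum taken at any temperature. Thermal averaging turns the resonance pole in the complex plane of the inverse scattering length into a branch point, but does not move it. We derive this without expanding in the interaction range, for pair potentials that may have a van der Waals tail and with recombination described by an optical term. An explicit inversion formula converges to the position $a_-$ and the inelasticity $\eta_*$ without a line-shape model, thermometry, or density calibration. We quantify its sensitivity to noise. For weak inelasticity the spectrum develops a step of universal shape. As a consequence, the temperature shift of any zero-range fit that reproduces the spectrum vanishes at least as fast as $\sqrt{\eta_*}$, and is therefore not fixed by the pair potential alone.

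## I. Introduction

Three bosons with a large scattering length $a$ support Efimov's series of trimers [1,2]. In an ultracold gas, each trimer enhances the loss rate coefficient $L_3$ near the value $a_-<0$ where it meets the three-atom threshold [3]. These positions determine the three-body parameter and test its relation to the van der Waals length $r_{\rm vdW}$ [4,5].

The position is defined at zero temperature. It is usually extracted from thermal data by fitting the universal zero-range (UZR) model [6]. Huang, Sidorenkov, and Grimm [7] found in cesium that the fitted value drifts, and described this empirically by

$$a_-^{\rm uzr}/a_-=1+c\,k_{\rm th}r_{\rm vdW},\qquad c=0.60(3),\tag{1}$$

for $k_{\rm th}r_{\rm vdW}<0.15$, where $k_{\rm th}=\sqrt{2\pi mk_BT}/\hbar$. They used Eq. (1) to extrapolate to $T=0$. A comparison with a van der Waals calculation [8] led them to suggest that the shift is universal.

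A similar drift was later seen in one experiment on $^{39}$K [9], but not in another [5]. First-order range corrections are known for zero-temperature features [10]. Agafonova, Lemeshko, and Volosniev [11] showed that the fitted drift depends on how the data are weighted. In their example the extrapolated positions can differ by more than 5%. This bias comes from the incomplete fit model, so smaller error bars do not remove it.

In this Article, we give a determination of $a_-$ whose bias tends to zero at fixed temperature and fixed range. We also derive a bound on the UZR shift that rules out a universal coefficient in Eq. (1). Section II introduces the relevant scales, Sec. III contains the derivations, and Sec. IV discusses consequences and limitations. The work is entirely analytic, and no data are reanalyzed.

## II. Finite-temperature regimes

We set $\hbar=m=1$ and write $b=1/a$ and $\beta=1/k_BT$. At zero range and zero temperature, $L_3$ is proportional to $a^4/\{\sin^2[s_0\ln(a/a_-)]+\sinh^2\eta_*\}$, with $s_0=1.00624$ [2]. This function has poles at

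$$b_c=e^{i\eta_*/s_0}/a_-\tag{2}$$

and at $b_c^*$. A finite range deforms the line, but a resonance is still a pair of poles. We therefore use Eq. (2) to define $a_-$ and $\eta_*$ for any range. For vanishing loss, $b_c$ tends to the real point $b_0$ where the trimer reaches threshold.

The thermal energy competes with three other energies. The first is $E_a=1/a_-^2$. The second is the inelastic width $\Gamma$ of the trimer. The third is the energy $E_\times$ at which the trimer breaks up into free atoms as fast as it decays into deep dimers.

The zero-range threshold constants of Ref. [12] give $\Gamma\approx1.95\,\eta_*E_a$ and $E_\times\approx0.42\sqrt{\eta_*}\,E_a$. For the Cs ground-state resonance, with $\eta_*=0.10$ [13], the three energies correspond to about 1.4, 0.3, and 0.2 μK. The measurements of Ref. [7] extend from 15 nK to 3.2 μK and cross all of them. We therefore look for a property of the spectrum that needs no expansion in $T$.

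## III. Theory

We define the model in Sec. III A and derive its threshold behavior in Sec. III B. The inversion formula follows in Sec. III C and the bound on the shift in Sec. III D.

### A. Model and loss rate

Let $X=(\mathbf x_\alpha,\mathbf y_\alpha)$ be Jacobi coordinates, with $\mathbf x_\alpha$ the separation of pair $\alpha$. Write $\langle x\rangle=(1+x^2)^{1/2}$ in an arbitrary length unit. The three identical bosons are described by

$$H-i\epsilon|w\rangle\langle w|,\qquad H=-\nabla_X^2+\sum_\alpha v(x_\alpha).\tag{3}$$

The central potential obeys $|v(x)|\le C\langle x\rangle^{-6}$ and is otherwise arbitrary. Here and below $C$ denotes a constant. The overall strength of $v$ is tuned below the value where the first dimer appears, and we regard it as an analytic function of $b<0$. The optical term represents recombination into deep dimers. The function $w$ is real, bounded, compactly supported, and invariant under rotations and permutations.

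We define

$$M(E,b)=\langle w|(H-E)^{-1}|w\rangle,\qquad D=-1/M.$$

The optical term divides the overlap of each scattering state $\Psi$ with $w$ by $1-i\epsilon M$, and removes probability at the rate $2\epsilon|\langle w|\Psi\rangle|^2$. Summing over incoming channels gives the loss probability

$$P(E,b)=\frac{4\epsilon\,{\rm Im}M}{|1-i\epsilon M|^2}=\frac{4\epsilon\,{\rm Im}D}{(D_++i\epsilon)(D_--i\epsilon)},\tag{4}$$

where $D_\pm=D(E\pm i0,b)$. With ${\rm Im}D$ understood as $(D_+-D_-)/2i$, the last form continues $P$ to complex $b$. The rate coefficient is [6]

$$L_3=\mathcal N\beta^3\int_0^{E_{\max}}dE\,e^{-\beta E}P(E,b),\qquad \mathcal N=36\sqrt3\pi^2.\tag{5}$$

The finite cutoff $E_{\max}$ is arbitrary and may represent the trap depth.

The UZR model also has the form (4). In the notation of Ref. [6], it corresponds to $\epsilon=\tanh\eta_*$ and $(1+iD)/(1-iD)=-(kR_0)^{-2is_0}s_{11}$.

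### B. Threshold behavior

We need the expansions

$$D=D_0(b)+D_1(b)E+O(|E|^{5/4}),\qquad {\rm Im}D=E^2\,[D_2(b)+O(E^{1/4})].\tag{6}$$

The first holds for complex $E$ and the second for $E>0$. Their leading terms are the familiar three-body threshold laws [12,14]. We derive them because we need them locally uniformly in complex $b$. The error exponents are not optimized.

*Faddeev equations.* Write $v(x_\alpha)=A_\alpha U_\alpha A_\alpha$, with $A_\alpha=\langle x_\alpha\rangle^{-3}$ and $U_\alpha$ bounded. Let $G_E=(-\nabla^2-E)^{-1}$, $\psi=(H-E)^{-1}w$, and $u_\alpha=A_\alpha\psi$. Then $\psi=G_Ef_E$, with source $f_E=w-\sum_\alpha A_\alpha U_\alpha u_\alpha$, and

$$[1+Q(E)U]\,u=AG_Ew,\qquad Q_{\alpha\alpha'}=A_\alpha G_EA_{\alpha'}.\tag{7}$$

For bounded, square-integrable $A$, one has $\|A_\alpha e^{it\nabla^2}A_{\alpha'}\|\le C\min(1,|t|^{-3/2})$ for all $\alpha,\alpha'$ [15]. Integration over $t$ gives

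$$\|Q(E)-Q(E')\|\le C|E-E'|^{1/2}\tag{8}$$

in each closed half plane. The off-diagonal elements of $Q$ are compact [16].

The diagonal part of $1+QU$ is the two-body Lippmann–Schwinger operator at energy $E-p^2$, where $p$ is the spectator momentum. It is invertible because there is no dimer and $a$ is finite. It stays invertible in a complex neighborhood of the negative $b$ axis. Since Eq. (7) is uniquely solvable at weak coupling, the analytic Fredholm theorem makes $M$ meromorphic in $b$ there. Away from the poles, $M$ is continuous in $E$.

*Free propagator.* In six dimensions $G_E(X)=ik^2H_2^{(1)}(k|X|)/(16\pi^2X^2)$, with $k=\sqrt E$. Hence

$$G_E=G_0+EG'+E^2h(k|X|),$$

where $G_0=1/(4\pi^3X^4)$, $G'=1/(16\pi^3X^2)$, and $|h(z)|\le C/[|z|(1+|z|)]$.

For a point source at any position, the squared $L^2$ norm of $A_\alpha E^2h$ is at most $C|E|^4|k|^{-3}$, as follows by scaling the $\mathbf y$ integral. The norm of $A_\alpha G'$ is bounded as well. For every integrable $f$ we thus have, in $L^2$,

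$$A_\alpha(G_E-G_0)f=E\,A_\alpha G'f+O(|E|^{5/4})\|f\|_{L^1}.\tag{9}$$

*Decay of the source.* We next show that $\langle X\rangle^{1/2}f_0$ is integrable. At $E=0$ the functions $g_\alpha=v_\alpha\psi$, with $v_\alpha=v(x_\alpha)$, obey

$$(1+v_\alpha G_0)\,g_\alpha=v_\alpha G_0\Big(w-\sum_{\alpha'\ne\alpha}g_{\alpha'}\Big).\tag{10}$$

We measure component $\alpha$ with the norm $\|g\|_\kappa=\int d^6X\,\langle x_\alpha\rangle\langle y_\alpha\rangle^\kappa|g|$. For $|\kappa|<1$,

$$\int d^3y\,\langle y\rangle^\kappa G_0(X-X')\le \frac{C\langle x\rangle^{|\kappa|}\langle X'\rangle^\kappa}{|\mathbf x-\mathbf x'|}.$$

Integrating this against $\langle x\rangle|v(x)|$ gives at most $C\langle X'\rangle^\kappa/\langle x_\alpha'\rangle$. For two different pairs, $\langle X\rangle\le C\langle x_\alpha\rangle\langle x_{\alpha'}\rangle$. The exchange terms therefore gain one power of decay:

$$\|v_\alpha G_0g_{\alpha'}\|_\kappa\le C\|g_{\alpha'}\|_{\kappa-1}.$$

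On the left of Eq. (10), $v_\alpha G_0$ is a convolution in $\mathbf y_\alpha$. Its kernel is an operator on $L^1(\langle x\rangle d^3x)$ of norm at most $C\min(y^{-1},y^{-4})$, which is integrable with weight $\langle y\rangle^{|\kappa|}$. One plus its Fourier transform is the invertible two-body operator at energy $-p^2$. Under these two conditions, the operator-valued Wiener lemma [17] states that the inverse is the identity plus a kernel integrable with the same weight. The inverse is thus bounded in $\|\cdot\|_\kappa$.

Since $u$ is square integrable, $\|g_\alpha\|_{-7/4}$ is finite by the Cauchy–Schwarz inequality. Applying Eq. (10) successively with $\kappa=-3/4$, $1/4$, and $1/2$ proves the claim.

*Expansion of $M$.* Equations (7)–(9) give

$$u(E)-u(0)=[1+Q(E)U]^{-1}A(G_E-G_0)f_0=O(E).$$

With $(f,g)=\int fg\,d^6X$, the resolvent identity reads

$$M(E)-M(E')=\big(f_{E'},[G_E-G_{E'}]f_E\big).$$

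For $E'=0$, Eq. (9) yields $M(E)=M(0)+E(f_0,G'f_0)+O(|E|^{5/4})$.

For $E$ and $E'$ on opposite sides of the positive axis, the identity gives ${\rm Im}M=(f_{E-i0},{\rm Im}G_E\,f_{E+i0})$. The kernel is ${\rm Im}G_E=(E^2/128\pi^2)[1+O(\sqrt{k|X|})]$. Replacing both sources by $f_0$ costs $O(E^{9/4})$, by Eqs. (8) and (9). The decay of $f_0$ then gives

$${\rm Im}M=\frac{E^2}{128\pi^2}\Big[\Big(\int f_0\,d^6X\Big)^2+O(E^{1/4})\Big].$$

This establishes Eq. (6) wherever Eq. (7) is nonsingular at $E=0$ and $M\ne0$.

We assume the generic situation at $b_0$: the threshold crossing is nondegenerate, $D_0$ has a simple zero, and $D_2>0$. For small $E$, $M$ then has one pole inside a small circle around $b_0$ and, by the argument principle, no zero. The maximum principle extends Eq. (6) from the circle to its interior. At $b_0$ we have $D_1=\|\psi\|^2/\langle w|\psi\rangle^2>0$, with $\psi$ the threshold trimer. Also $D_0'>0$, since the trimer is bound for $b>b_0$.

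### C. Resonance position from a single spectrum

We now allow finite loss. A zero-temperature resonance is a simple zero $b_c$ of $D_0+i\epsilon$ with $D_2(b_c)\ne0$. By Eqs. (4) and (6) and Rouché's theorem, $P$ contains for small $E$ a pole term $E^2Z(E)/[b_c(E)-b]$, with

$$b_c(E)=b_c+\mu E+O(E^{5/4}),\qquad Z(E)=Z_0+O(E^{1/4}).\tag{11}$$

Here $\mu=-D_1/D_0'$ and $Z_0=-2iD_2/D_0'$, both evaluated at $b_c$.

Let the spectrum be known on a window $|b-b_1|\le\ell$, and set

$$b=b_1+\tfrac{\ell}{2}(\zeta+\zeta^{-1}),\qquad|\zeta|\ge1.\tag{12}$$

Curves of constant $|\zeta|$ are ellipses around the window. The pole moves according to $\ln\zeta(E)=\ln\zeta_c+\nu E+O(E^{5/4})$, where $\nu=2\mu/[\ell(\zeta_c-\zeta_c^{-1})]$.

We call the resonance *isolated* if two conditions hold. First, ${\rm Re}\,\nu>0$, so that the pole moves outward. Second, $P/E^2$ is analytic in $b$ and locally bounded throughout the ellipse $|\zeta|\le|\zeta_c|$ for $0\le E\le E_{\max}$, except at $b_c$ and $b_c^*$ for $E=0$. Neither condition involves the temperature.

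For weak loss both conditions can be met, provided Eq. (7) is nonsingular at $b_0$ for all $E>0$. Physically, this excludes a trimer embedded in the continuum. Take the window $[b_0+\ell,b_0+3\ell]$ with small $\ell$. As $\epsilon\to0$, $\nu$ tends to $|\mu|/(\sqrt3\ell)>0$, so the pole leaves the ellipse at small $E$. At all larger $E$, $M$ is bounded near $b_0$ and the denominator in Eq. (4) cannot vanish.

For an isolated resonance, compactness provides a small $E_1$ and a $\rho>|\zeta_c|$ such that

$$P=\Theta(E_1-E)E^2\left[\frac{Z(E)}{b_c(E)-b}+\frac{Z^*(E)}{b_c^*(E)-b}\right]+P_{\rm reg},\tag{13}$$

where $P_{\rm reg}$ is analytic and bounded by $CE^2$ for $|\zeta|\le\rho$.

Equations (5) and (13) show that $L_3$ is analytic for $|\zeta|<|\zeta_c|$. Now approach $b_c$ along $b=b_c-\mu z$ with $z\downarrow0$. The second derivative contains the integral $\int_0^{E_1} dE\,E^2/(E+z)^3$, so that

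$$\partial_b^2L_3=2\mathcal NZ_0(\beta/\mu)^3\ln(1/z)+O(1).\tag{14}$$

The pole has become a branch point of the form $(b-b_c)^2\ln(b-b_c)$, an end-point singularity of the thermal integral [18]. **Its strength scales as $T^{-3}$, and its position is exactly $b_c$ at every temperature.**

To locate this point from real data, we adapt the classical method of inferring singularities from high-order series coefficients [19]. The Chebyshev coefficients of the spectrum are

$$\hat L_j=\frac2\pi\int_0^\pi d\vartheta\,L_3(b_1+\ell\cos\vartheta)\cos j\vartheta.$$

A function that is analytic and bounded by $K$ for $|\zeta|\le\rho$ has coefficients of at most $2K\rho^{-j}$ [20]. The coefficients of $1/(b'-b)$ are $4\zeta'^{-j}/[\ell(\zeta'-\zeta'^{-1})]$. Uniformly in $T$, we therefore have $\hat L_j=2\,{\rm Re}\,\phi_j+O(\rho^{-j})$, with

$$\phi_j=\frac{4\mathcal N\beta^3}{\ell}\int_0^{E_1}dE\,\frac{E^2Z(E)\,e^{-\beta E}\zeta(E)^{-j}}{\zeta(E)-\zeta(E)^{-1}}.$$

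Define $\beta_j=\beta+j\nu$. For sufficiently small $E_1$,

$$e^{-\beta E}\zeta(E)^{-j}=\zeta_c^{-j}\big[e^{-\beta_jE}+O(jE^{5/4}e^{-E\,{\rm Re}\beta_j/2})\big].$$

Both $j$ and $|\beta_j|$ are bounded by a multiple of ${\rm Re}\,\beta_j$, so integration gives

$$\phi_j=\frac{8\mathcal NZ_0}{\ell(\zeta_c-\zeta_c^{-1})}\Big(\frac{\beta}{\beta_j}\Big)^3\zeta_c^{-j}\big[1+O(|\beta_j|^{-1/4})\big].\tag{15}$$

The $j$th coefficient thus samples the collisions as if the inverse temperature were $\beta_j$. Going to higher order has the same effect as cooling the gas.

Inserting one more factor $E$ in the integral multiplies it by $(3/\beta_j)[1+O(|\beta_j|^{-1/4})]$. It follows that, for $l=1,2,3$,

$$\phi_{j+l}/\phi_j=\big(\zeta_ce^{3\nu/\beta_j}\big)^{-l}+O(|\beta_j|^{-5/4}).\tag{16}$$

Now solve the quadratic equation

$$\det\begin{pmatrix}\zeta^2&\zeta&1\\ \hat L_j&\hat L_{j+1}&\hat L_{j+2}\\ \hat L_{j+1}&\hat L_{j+2}&\hat L_{j+3}\end{pmatrix}=0,\tag{17}$$

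and let $b^{[j]}$ be the image under Eq. (12) of its root in the lower half plane.

For an exact sequence $\hat L_{j+l}=2\,{\rm Re}(\phi\,\chi^{-l})$, the roots are $\chi$ and $\chi^*$. The leading coefficient is then $-4|\phi|^2|\chi|^{-4}\sin^2(\arg\chi)$. It does not depend on the phase of $\phi$, and it is nonzero for nonreal $\chi$. Because $b_c$ is not real, a small perturbation of the sequence moves the roots by at most a constant times its size relative to $|\phi|$. Equations (15) and (16) then give our main result,

$$b^{[j]}=\frac{e^{i\eta_*/s_0}}{a_-}+\frac{3\mu}{\beta+j\nu}+O\big(|\beta_j|^{-5/4}\big)+O\Big(\Big|\frac{\beta_j}{\beta}\Big|^3\Big|\frac{\zeta_c}{\rho}\Big|^{j}\Big).\tag{18}$$

It holds whenever the error terms are small, with constants independent of $T$ and $j$.

The ordinary thermal displacement $3\mu k_BT$ has been replaced by $3\mu/\beta_j$, which tends to zero as $j$ increases. At any fixed temperature, $-1/|b^{[j]}|$ converges to $a_-$ and $s_0\arg(-b^{[j]})$ converges to $\eta_*$. Equation (17) uses neither $T$ nor any property of the potential.

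### D. Characterization of the resonance shift

For weak loss the branch point approaches the real axis and becomes directly visible. We take $\epsilon\to0$ and $b\to b_0$ in any manner at fixed $T$, again excluding embedded trimers. All coefficients are now evaluated at $b_0$.

The scales of Sec. II are $\Gamma=2\epsilon/D_1$ and $E_\times=\sqrt{\epsilon/D_2}$. The trimer energy is $E_r=\Delta/|\mu|$, where $\Delta=b_0-b$. We split the integral (5) at $E=2\Lambda$, with $\Lambda=\max(E_\times,|E_r|)$.

Above the split, Eq. (6) gives $|D|\ge D_1E/4$ near threshold. Hence $P/\epsilon\le4\,{\rm Im}D/|D|^2$ is bounded. By dominated convergence, this region contributes

$$L_-=4\epsilon\mathcal N\beta^3\int_0^{E_{\max}}dE\,e^{-\beta E}\,{\rm Im}M(E,b_0)$$

up to $o(\epsilon)$.

Below the split we factorize

$$P=4\epsilon\,\frac{{\rm Im}D}{{\rm Im}D+\epsilon}\;{\rm Im}\frac{-1}{D+i\epsilon}.$$

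The first fraction is uniformly asymptotic to $E^2/(E^2+E_\times^2)$ for $E>0$ and vanishes for $E<0$. The function $-1/(D+i\epsilon)$ is analytic with positive imaginary part for ${\rm Im}E>0$. On the scale $E\sim\Lambda$ it tends to $1/[D_1(E_r-E)]$. For such functions, convergence in the half plane implies weak convergence of the imaginary parts on the real axis, here to $(\pi/D_1)\delta(E-E_r)$.

Adding the two regions gives $L_3=L_-[F(\Delta)+o(1)]$, with

$$F(\Delta)=\begin{cases}1,&\Delta\le0,\\[2pt] \dfrac{\sigma^2+q^2\Delta^2}{\sigma^2+\Delta^2},&\Delta>0.\end{cases}\tag{19}$$

The width of this step is $\sigma=|\mu|E_\times\propto\sqrt{\eta_*}$. The ratio $q^2$ of its two plateaus is fixed by

$$(q^2-1)L_-=9\sqrt3\,(2\pi\beta)^3\Gamma.$$

As a check, this height equals three atoms per event, times $\Gamma$, times the equilibrium trimer density $3^{3/2}(2\pi\beta)^3$ per cubed atomic density.

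The step starts at the zero-temperature position for every $T$ and every range. Let $b_{1/5}$ and $b_{1/2}$ be the points where it has reached one fifth and one half of its height. These correspond to $\Delta=\sigma/2$ and $\Delta=\sigma$, so

$$1/a_-=2b_{1/5}-b_{1/2}+o(\sqrt{\eta_*}).\tag{20}$$

This determination needs no high-order coefficients.

We now turn to UZR fits. The same derivation gives Eq. (19) for the UZR model, with its own $q$ and $\sigma$. For that model we take the expansions (6) from Ref. [12], where $|\mu|=1.017|a_-|$ and $D_2=5.69\,a_-^4$.

Consider any UZR curve with free position, inelasticity, and amplitude. Suppose it matches the true spectrum within a factor $e^{\pm\delta}$ on a fixed interval around $b_0$. Ratios of values at two points then agree within a factor $\tau=e^{2\delta}$, and we require $\tau<q$.

As $\eta_*\to0$, the fitted inelasticity must tend to zero and the fitted position must tend to $b_0$. Otherwise the fit would remain continuous at $b_0$ and could not follow the step. The fit therefore has a profile $\tilde F(\Delta+d)$ of the form (19), where $d=1/a_-^{\rm uzr}-b_0$.

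Both profiles have the property that $[F(\Delta)-1]/\Delta^2$ decreases for $\Delta>0$. Suppose first that $d>0$. The true spectrum is flat for $-d\le\Delta\le0$, so $\tilde F(d)\le\tau$. Together with $F(\Delta)\le\tau\tilde F(\Delta+d)$, this gives in the limit

$$F(\Delta)\le\tau+\tau(\tau-1)(1+\Delta/|d|)^2.\tag{21}$$

If $d<0$, the fit is flat up to $\Delta=|d|$. Then $F(|d|)\le\tau$, which also implies Eq. (21).

Choosing $\Delta$ as a fixed multiple of $\sigma$ with $F(\Delta)>\tau^2$ shows that $|d|\le C\sigma$. At every temperature, therefore,

$$a_-^{\rm uzr}/a_--1=O(\sqrt{\eta_*}).\tag{22}$$

The constant takes a simple form if $T$ is subsequently made small. Since ${\rm Im}M(E,b_0)\to D_2/D_1^2$ at threshold, we have $q^2\simeq\pi\beta D_1/D_2\gg1$. For $\sigma/q\ll\Delta\ll\sigma$, Eq. (21) gives $|d|\le\sqrt{\tau(\tau-1)}\,\sigma/q$, where $\sigma/q=|\mu|\sqrt{\Gamma/2\pi\beta}$.

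Finally, Eq. (2) gives $\Gamma=2\eta_*/(s_0|\mu a_-|)$, and $1/\beta=k_{\rm th}^2/2\pi$. With $\hat\mu=|\mu/a_-|$, we obtain to leading order

$$\left|\frac{a_-^{\rm uzr}}{a_-}-1\right|\le\frac1\pi\sqrt{\frac{\tau(\tau-1)\,\hat\mu\,\eta_*}{2s_0}}\;k_{\rm th}|a_-|.\tag{23}$$

## IV. Discussion

### A. Universality of the shift

At fixed pair potential and temperature, Eq. (1) with a universal $c$ predicts a fixed shift. Equation (22) shows that the shift instead vanishes with the inelasticity, unless the fit ceases to reproduce the spectrum. This holds for any weighting of the data, and thus complements the weighting dependence found in Ref. [11].

The bound (23) has the same $\sqrt T$ dependence as Eq. (1). Its scale is set by the geometric mean of the inelastic width and the thermal energy. For Cs parameters and $\hat\mu\approx1$, the scale $|a_-|\sigma/q$ is about $0.7\,k_{\rm th}r_{\rm vdW}$, which is of the observed order. Cesium is not in the weak-loss limit, however, so this is not a derivation of $c=0.60$.

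Thermally skewed lines that begin at a threshold are familiar from photoassociation [21], and the rate to first order in $\eta_*$ has been studied at unitarity [22]. Equation (19) resolves the region around $a_-$ where an expansion in $\eta_*$ fails.

### B. Calibration and noise

Equation (18) keeps its form if the spectrum is multiplied by an unknown calibration factor, or if an unknown background is added. Both must be analytic for $|\zeta|\le\rho$, and the factor must not vanish at $b_c$. They then alter only $Z$ and the regular contribution.

A measurement error bounded by $\delta L$ changes each $\hat L_j$ by at most $2\delta L$. It adds a term of order $\delta L\,|\beta_j/\beta|^3|\zeta_c|^j$ to Eq. (18). Measure $\delta L$ in units of a typical $L_3$ and choose $j$ such that $\rho^{-j}\simeq\delta L$. The total error at fixed $T$ is then $O[1/\ln(1/\delta L)]$.

Unlike the bias of a zero-range fit, this error vanishes with the noise, but it does so slowly. Percent-level data give access to only a few orders, and we do not claim an improved numerical value for Cs.

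### C. Excited-state resonances

The derivation does not refer to the order $n$ of the resonance or to the size of $k_{\rm th}|a_-|$. It therefore covers isolated resonances in the temperature-dominated regime, where Eq. (1) fails and where the excited Cs resonance was observed [13]. Applied to two successive resonances, Eq. (17) converges to the Efimov period. The undetermined shift coefficients $c^{(n)}$ introduced in Ref. [7] are not needed.

### D. Open questions

We have established the isolation condition only for weak loss. At larger inelasticity it must be checked for the system and window at hand. We have derived Eq. (6) for single-channel potentials with one optical loss channel. Sections III C and III D carry over to any model with the same analytic and threshold properties, but these remain to be proved for explicit deep dimers and for closed-channel dominated Feshbach resonances. It is also open how much the noise sensitivity can be reduced by combining several temperatures.

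## V. Conclusion

Thermal averaging does not move the singularity that defines an Efimov resonance. For an isolated resonance, Eqs. (17) and (18) recover its zero-temperature position and width from one spectrum, to all orders in the range and without extrapolation in temperature. For weak inelasticity the position can be read from the onset of a step. In that limit the shift of a zero-range fit that reproduces the spectrum vanishes at least as fast as $\sqrt{\eta_*}$, so it cannot be a universal function of $k_{\rm th}r_{\rm vdW}$.
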